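\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\elle}{\mathcal{L}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A refined Wiener--Landis criterion]{A refined and two-sided Wiener--Landis criterion\\ for Kolmogorov-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every hypoelliptic Kolmogorov operator with constant coefficients, we characterize the regular boundary points through the capacities of the complement of the domain in a Whitney-type family of cylinders. These cylinders are much smaller than the shells of the Wiener and Landis tests, and their size is optimal. The resulting series bounds the harmonic measure near the point from above and, when its terms are small, from below. As a consequence we find all the sequences of levels for which the Landis test is valid. We also extend that test to non-divergence form operators with continuous coefficients.
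\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the boundary behavior of solutions to the Dirichlet problem for the operators
\begin{equation}\label{KFP}
\elle=\mathrm{div}(A\nabla)+\la Bx,\nabla\ra-\partial_t,\qquad z=(x,t)\in\R^{N+1}.
\end{equation}
Here $A=A^T\ge0$ and $B$ are constant real matrices. Our only assumption is hypoellipticity, that is,
\begin{equation}\label{kalman}
K(s):=\int_0^s e^{uB}Ae^{uB^T}du>0\qquad\text{for }s>0.
\end{equation}
We write $\Gamma$ for the fundamental solution, and $V_F$, $\capp(F)$ for the equilibrium potential and the capacity of a set $F$. The dilations $D_r$, their homogeneous dimension $Q$ and the cylinders $\Cyl_r(z)$ are recalled in Section \ref{structure}.

Let $\Omega$ be a bounded open set. Let $H^\Omega_f(z)=\int f\,d\omega_z$ be the Perron--Wiener solution with datum $f\in C(\partial\Omega)$, so that $\omega_z$ is the harmonic measure. A point $z_0=(x_0,t_0)\in\partial\Omega$ is \emph{regular} if $H_f^\Omega(z)\to f(z_0)$ as $z\to z_0$, for all $f$. Given levels $0<L_1<L_2<\dots\to\infty$, put
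$$\Omega^c_k(z_0)=\{z\in\Omega^c:\ t_0-t\le1,\ L_k\le\Gamma(z_0,z)\le L_{k+1}\}\cup\{z_0\}.$$
For homogeneous $\elle$ and $L_k=\lambda^{-k\log k}$, $0<\lambda<1$, Kogoj, Lanconelli and Tralli \cite{KLT} proved the Landis-type test
\begin{equation}\label{landis}
z_0\text{ is regular}\quad\Longleftrightarrow\quad\sum_kV_{\Omega_k^c(z_0)}(z_0)=\infty .
\end{equation}
Garofalo \cite{Ga} has recently proved the Wiener criterion for all the operators \eqref{KFP}. It amounts to \eqref{landis} with $L_k=\lambda^{-k}$.

Our aim is to cut these shells into much smaller pieces, and to show that the resulting series measures the rate at which the boundary data are attained. For $t<t_0$ we define
$$\rho(z)=\max\Big\{r\le\tfrac12\sqrt{t_0-t}\ :\ |D_r\nabla_x\log\Gamma(z_0,z)|\le1\Big\},\qquad \Cyl(z)=\Cyl_{\rho(z)}(z).$$
On $\Cyl(z)$ the function $\Gamma(z_0,\cdot)$ varies by a bounded factor. The radius is explicit. With $z_0=0$ and $s=-t$, one has $\rho^{-1}\asymp s^{-1/2}+|x|/s$ for the heat operator, and
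$$\rho^{-1}\asymp s^{-1/2}+s^{-2}|2sx_1-3x_2|+s^{-1}|sx_1-2x_2|^{1/3}$$
for $\partial_{x_1}^2+x_1\partial_{x_2}-\partial_t$. Let $\Sigma_j=\{4^{-j-1}\le t_0-t\le4^{-j}\}$, and set
$$W_j=\int_{\Sigma_j}\Gamma(z_0,z)\,\frac{\capp(\Omega^c\cap\Cyl(z))}{\rho(z)^{Q+2}}\,dz,\qquad
\omega(l,m)=\sup_{z\in\Omega\cap\Cyl_{2^{-m}}(z_0)}\omega_z\big(\partial\Omega\setminus\Cyl_{2^{-l}}(z_0)\big).$$
The quantity $\omega(l,m)$ governs the modulus of continuity at $z_0$: in $\Omega\cap\Cyl_{2^{-m}}(z_0)$,
\begin{equation}\label{modulus}
|H_f^\Omega-f(z_0)|\le\sup_{\partial\Omega\cap\Cyl_{2^{-l}}(z_0)}|f-f(z_0)|+2\|f\|_\infty\,\omega(l,m).
\end{equation}
We can now state the main theorem.

\begin{theorem}\label{main}
There are $c,C,\varepsilon>0$, depending only on $A$ and $B$, such that the following holds for every bounded open set $\Omega$, every $z_0\in\partial\Omega$ and all integers $1\le l\le m$.
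\begin{itemize}
\item[$(i)$] The point $z_0$ is regular if and only if $\sum_{j\ge0}W_j=\infty$.
\item[$(ii)$] $\omega(l,m)\le C\exp\big(-c\sum_{j=l}^mW_j\big)$.
\item[$(iii)$] If $W_j\le\varepsilon$ for all $j\ge l-1$, then $\omega(l,m)\ge c\exp\big(-C\sum_{j=l}^mW_j\big)$.
\end{itemize}
\end{theorem}

Part $(i)$ becomes false if $\rho$ is multiplied by any function of $t$ which tends to $0$ as $t\to t_0$, and the smallness hypothesis in $(iii)$ cannot be dropped (Remark \ref{sharp}). A first consequence is the exact range of validity of \eqref{landis}. It contains the theorems of \cite{KLT} and \cite{Ga}.

\begin{corollary}\label{levels}
The equivalence \eqref{landis} holds for all $\Omega$ and $z_0$ if and only if
\begin{equation}\label{sparse}
\sup_{L>0}\ \#\{k:\ L\le L_k\le2L\}<\infty.
\end{equation}
\end{corollary}

A second consequence involves Lebesgue measure only.

\begin{corollary}\label{volume}
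The point $z_0$ is regular if
\begin{equation}\label{vol}
\int_{\Omega^c\cap\{0<t_0-t<1\}}\Gamma(z_0,z)\,\rho(z)^{-2}\,dz=\infty.
\end{equation}
This condition is also necessary when there is $\delta>0$ such that $|\Omega^c\cap\Cyl(z)|\ge\delta|\Cyl(z)|$ for all $z\in\Omega^c\cap\{t<t_0\}$ near $z_0$.
\end{corollary}

Since $\rho^{-2}\ge c\,\Gamma(z_0,\cdot)^{2/Q}$, this improves \cite[Corollary 1.3]{KLT}.

A part of the argument does not use the fundamental solution. It applies to
$$\elle_a=\sum_{i,j=1}^{p_0}a_{ij}(z)\,\partial_{x_i}\partial_{x_j}+\la Bx,\nabla\ra-\partial_t,$$
where $p_0=\operatorname{rank}A$, the coordinates are those of \eqref{blocks}, and $a$ is symmetric, bounded and uniformly positive definite. Solutions and potentials are then defined through a diffusion associated with $\elle_a$ (Section \ref{nondiv}).

\begin{theorem}\label{rough}
Suppose that $\elle$ is homogeneous and that the oscillation of $a$ on $\Cyl_r(z)$ tends to $0$ with $r$, uniformly in $z$. More generally, suppose that the diffusion of $\elle_a$ satisfies the H\"older estimate \eqref{H} below. Then:
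\begin{itemize}
\item[$(i)$] Theorem \ref{main} holds for $\elle_a$, with $V_{\Omega^c\cap\Sigma_j}(z_0)$ in place of $W_j$ and with constants depending also on $a$;
\item[$(ii)$] \eqref{landis} holds for $\elle_a$ with $L_k=\lambda^{-k\log k}$, the sets $\Omega_k^c(z_0)$ being still defined by the fundamental solution of $\elle$.
\end{itemize}
For every $\beta\in[0,1)$, statement $(ii)$ with $L_k=\exp(k\log^\beta k)$ fails for some operator with continuous coefficients, even though $\elle$ is the operator frozen at $z_0$.
\end{theorem}

Some comments on earlier work are in order. For the heat equation, a test by potentials is due to Landis \cite{La} and the test by capacities to Evans and Gariepy \cite{EG}. Tralli and Uguzzoni \cite{TU} extended the former to evolution operators of H\"ormander type. Kim \cite{Ki} proved, for the heat equation, an upper bound like $(ii)$ of Theorem \ref{main} in terms of the Evans--Gariepy series. Jung, Kim and Lee \cite{JKL} obtained upper bounds for uniformly parabolic equations with Gaussian estimates. For the heat equation they also proved a criterion in which the shells are cut by time slabs. We are not aware of an earlier criterion at the scale $\rho$, or of a lower bound like $(iii)$, even for the heat equation.

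Theorem \ref{main} rests on a quasi-additivity property: for compact $F\subset\{0<t_0-t\le1\}$,
\begin{equation}\label{twosided}
V_F(z_0)\asymp\min\Big\{1,\ \int_{t<t_0}\Gamma(z_0,z)\,\frac{\capp(F\cap\Cyl(z))}{\rho(z)^{Q+2}}\,dz\Big\}.
\end{equation}
The idea of refining a Wiener test by quasi-additivity over a Whitney decomposition comes from the elliptic work of Aikawa \cite{Ai}, which relies on Hardy's inequality. Our proof uses last visits of the diffusion and an absorption argument. It does not need the strong Harnack inequalities of \cite{EG,Ga}. We prove \eqref{twosided} for constant coefficients only.

Sections \ref{structure} and \ref{recalls} contain the preliminaries. The quasi-additivity in one slab is proved in Section \ref{crucial}, and the interaction of different slabs is studied in Section \ref{mixing}. Section \ref{proofmain} completes the proof of Theorem \ref{main}. The corollaries are proved in Section \ref{corollaries}, and Theorem \ref{rough} in Section \ref{nondiv}.

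\section{Structural properties of $\elle$}\label{structure}

By \cite{LP}, condition \eqref{kalman} holds if and only if, in suitable coordinates,
\begin{equation}\label{blocks}
A=\begin{bmatrix}A_0&0\\0&0\end{bmatrix},\qquad
B=\begin{bmatrix}*&*&\dots&*&*\\B_1&*&\dots&*&*\\0&B_2&\dots&*&*\\ \vdots&\vdots&\ddots&\vdots&\vdots\\0&0&\dots&B_n&*\end{bmatrix}.
\end{equation}
Here $A_0>0$ has size $p_0$, and $B_i$ is a $p_i\times p_{i-1}$ block of rank $p_i$. The operator is \emph{homogeneous} when the blocks $*$ vanish. In all cases it is left invariant for the law $(x,t)\circ(\zeta,\tau)=(\zeta+e^{-\tau B}x,t+\tau)$. We put
$$D_r=\mathrm{diag}(rI_{p_0},r^3I_{p_1},\dots,r^{2n+1}I_{p_n}),\qquad Q=p_0+3p_1+\dots+(2n+1)p_n,$$
$$\Cyl_r=\{(x,t):|D_r^{-1}x|\le1,\ |t|\le r^2\},\qquad\Cyl_r(z)=z\circ\Cyl_r.$$
Then $|\Cyl_r(z)|=|\Cyl_1|r^{Q+2}$, and
\begin{equation}\label{dil}
\Lambda|D_r\xi|\le|D_{\Lambda r}\xi|\le\Lambda^{2n+1}|D_r\xi|\qquad(\Lambda\ge1).
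\end{equation}
The letters $c,C$ denote positive structural constants. All radii and time differences below stay under a fixed bound, and the estimates are meant in that range.

The matrix $B^{(r)}=r^2D_r^{-1}BD_r$ is a polynomial in $r$, and it has the form \eqref{blocks} for every $r\ge0$. We have $D_r^{-1}e^{r^2sB}D_r=e^{sB^{(r)}}$ and $K(r^2s)=D_rK^{(r)}(s)D_r$, where $K^{(r)}$ is built from $B^{(r)}$ as in \eqref{kalman}. By compactness,
\begin{equation}\label{scal}
cD_r^2\le K(r^2)\le CD_r^2,\qquad\|D_r^{-1}e^{sB}D_r\|\le C\quad\text{for }|s|\le4r^2.
\end{equation}
Hence there is $\kappa\ge2$ such that
\begin{equation}\label{engulf}
\Cyl_r\circ\Cyl_r\subset\Cyl_{\kappa r},\qquad\Cyl_r^{-1}\subset\Cyl_{\kappa r}.
\end{equation}
For a continuous path $\phi$ in $\R^{p_0}\times\{0\}\subset\R^N$ with $\phi_0=0$, let
$$I_s(\phi)=\int_0^se^{(s-u)B}d\phi_u:=\phi_s+\int_0^sBe^{(s-u)B}\phi_u\,du.$$
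The same scaling gives
\begin{equation}\label{Is}
|D_r^{-1}I_s(\phi)|\le Cr^{-1}\sup_{u\le s}|\phi_u|\qquad\text{for }s\le r^2.
\end{equation}

By left translation we take $z_0=0$ from now on. For $z=(x,-s)$ with $s>0$ we write $s(z)=s$, $y(z)=D_{\sqrt s}^{-1}x$ and
$$p(z)=\Gamma(0,z)=\frac{(4\pi)^{-N/2}}{\sqrt{\det K(s)}}\exp\Big(-\frac14\la K(s)^{-1}x,x\ra\Big).$$
By \eqref{scal}, $\det K(s)\asymp s^Q$ and $\la K(s)^{-1}x,x\ra\asymp|y(z)|^2$.

\section{Potentials, capacity and the associated diffusion}\label{recalls}

We call \emph{Kolmogorov diffusion} a strong Markov family $(\PP_z)_{z\in\R^{N+1}}$ of continuous paths with the following two properties. First, under $\PP_z$,
$$Z_s=(X_s,t-s)=z\circ(I_s(M),-s),$$
where $M$ is a continuous martingale in $\R^{p_0}$ with $M_0=0$ and $\nu I\le d\la M\ra/ds\le\nu^{-1}I$. Second, if $z=(x,t)$, $0<r\le R\le2$, and $G$ is an event determined by the part of the path lying at or below the time level $t-R^2$, then
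\begin{equation}\tag{H}\label{H}
|\PP_w(G)-\PP_z(G)|\le C_H(r/R)^\alpha\qquad\text{for }w\in\Cyl_r(z).
\end{equation}
The positive constants $\nu,\alpha,C_H$ count as structural. For a closed set $F$ we put
$$V_F(z)=\PP_z(Z_s\in F\text{ for some }s>0),\qquad U_F(z)=\PP_z(Z_s\in F\text{ for some }s\ge0).$$
We let $\omega_z$ be the law of the exit point from $\Omega$, and $H_f^\Omega(z)=\int f\,d\omega_z$.

The operator $\elle$ corresponds to a Brownian motion $M$ with covariance $2A_0$. Its transition density is $\Gamma$. The functions $V_F$, $U_F$, $H_f^\Omega$ are then the balayage, the reduced function and the Perron--Wiener solution (see \cite{BH}). To check \eqref{H}, we may assume $r\le R/2$ and write $w=z\circ(D_R\zeta,-R^2\sigma)$. After an affine change of variables independent of $w$, the position at the level $t-R^2$ is Gaussian with mean $e^{(1-\sigma)B^{(R)}}\zeta$ and covariance $2K^{(R)}(1-\sigma)$. Since $|\zeta|,|\sigma|\le r/R$, \eqref{H} holds with $\alpha=1$.

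For the operator $\elle$ and a compact set $F$, $\capp(F)$ is the supremum of the masses of the measures $\mu\ge0$ on $F$ such that $\int\Gamma(\cdot,\zeta)d\mu(\zeta)\le1$. Every such potential is at most $V_F$ outside $F$, and $V_F$ is itself the potential of such a measure $\mu_F$ (see \cite[Section 3]{KLT} and \cite{Ga}). Integrating these potentials over a hyperplane above $F$ gives $\mu_F(F)\asymp\capp(F)$. Thus
\begin{equation}\label{Vcap}
c\,\min_Fp\cdot\capp(F)\le V_F(0)\le\max_Fp\cdot\capp(F)\qquad(F\subset\{t<0\}).
\end{equation}
Moreover,
\begin{equation}\label{capcyl}
\frac{|F|}{2r^2}\le\capp(F)\le Cr^Q\qquad\text{for }F\subset\Cyl_r(z).
\end{equation}
Indeed, the potential of Lebesgue measure on $F$ is at most $2r^2$, while $\Gamma(z\circ(0,2r^2),\cdot)\ge cr^{-Q}$ on $\Cyl_r(z)$.

\begin{lemma}\label{tails}
Let $(\PP_z)$ be a Kolmogorov diffusion, $0<s\le r^2$ and $0<\delta\le1$.
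\begin{itemize}
\item[$(a)$] $\EE_z\exp(cs^{-1}\sup_{u\le s}|M_u|^2)\le2$. The path leaves $\Cyl_r(z)$ during $[0,s]$ with $\PP_z$-probability at most $2e^{-cr^2/s}$.
\item[$(b)$] $\PP_z(\sup_{u\le s}|M_u|\le\delta\sqrt s)\ge c_\delta>0$.
\item[$(c)$] If $w=(x,-s)$, then $\PP_0(Z_s\in\Cyl_{\delta\sqrt s}(w))\ge c_\delta\, e^{-C_1|y(w)|^2}$, with $C_1$ independent of $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ follows from the exponential martingale inequality and \eqref{Is}. In $(b)$ we may take $s=1$. By It\^o's formula, $e^{ku}(\delta^2-|M_u|^2)^2$, stopped when $|M_u|=\delta$, is a submartingale for large $k=k(\delta,\nu)$. This gives $(b)$ with $c_\delta=e^{-k}$.

For $(c)$ let $\dot\phi_u=Ae^{(s-u)B^T}K(s)^{-1}x$. Then $I_s(\phi)=x$ and $\int_0^s|\dot\phi|^2\le C|y(w)|^2$. By Girsanov's theorem, $M-\phi$ is a martingale with the same bracket under a probability $\PP'$ such that $\EE_0(d\PP'/d\PP_0)^2\le e^{C_1|y(w)|^2}$. The proof of $(b)$ applies to $M-\phi$ under $\PP'$. By \eqref{Is}, the event in $(c)$ therefore has $\PP'$-probability bounded below in terms of $\delta$. The Cauchy--Schwarz inequality concludes the proof.
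\end{proof}

From $(a)$ and \eqref{Is} we get
\begin{equation}\label{ytail}
\PP_0\big(|y(Z_s)|^2\ge\varrho\text{ for some }s\in[\sigma/4,\sigma]\big)\le2e^{-c\varrho}.
\end{equation}
By the Borel--Cantelli lemma $|y(Z_s)|^2=O(\log\log(1/s))$ as $s\to0$. Hence
\begin{equation}\label{pinfty}
p(Z_s)\to\infty\quad\text{as }s\to0^+,\qquad\PP_0\text{-almost surely}.
\end{equation}

\section{A crucial estimate}\label{crucial}

In this section the diffusion is that of $\elle$. We set
$$\xi(z)=-\nabla_x\log p(z)=\tfrac12K(s)^{-1}x,\qquad\Cyl_r^-(z)=z\circ\big(\Cyl_r\cap\{t\le-r^2/2\}\big).$$

\begin{lemma}\label{ratio}
Let $z=(x,-s)$, $r\le\sqrt s/2$, $\eta=D_r\xi(z)$ and $w\in\Cyl_r(z)$. Then
\begin{equation}\label{upper}
|D_r\xi(w)|\le C(1+|\eta|),\qquad\Big|\log\frac{p(w)}{p(z)}\Big|\le C(1+|\eta|)^2.
\end{equation}
There is $c_0\in(0,\frac12)$ such that, if $r\le c_0\sqrt s$ and $w\in\Cyl_r^-(z)$, then
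\begin{equation}\label{growth}
\log\frac{p(w)}{p(z)}\ge c|\eta|^2-C.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=(e^{\sigma B}(x+\zeta),-s-\sigma)$, where $|\sigma|\le r^2$ and $|D_r^{-1}\zeta|\le C$. Put $\xi=\xi(z)$ and
$$G=\int_0^\sigma e^{-uB}Ae^{-uB^T}du,\qquad H=K(s)+G=e^{-\sigma B}K(s+\sigma)e^{-\sigma B^T},\qquad h=\zeta-2G\xi.$$
Since $x+\zeta=2H\xi+h$, we find
$$e^{\sigma B^T}\xi(w)=\xi+\tfrac12H^{-1}h,\qquad
\log\frac{p(w)}{p(z)}=\la G\xi,\xi\ra-\la\xi,\zeta\ra-\tfrac14\la H^{-1}h,h\ra+O(1).$$
The term $O(1)$ comes from the determinants. By \eqref{scal},
$$\|D_r^{-1}GD_r^{-1}\|\le C,\qquad\|D_rH^{-1}D_r\|\le Cr^2/s,\qquad|D_r^{-1}h|\le C(1+|\eta|).$$
Also $D_re^{-\sigma B^T}D_r^{-1}$ is bounded. This proves \eqref{upper}. If $\sigma\ge r^2/2$, then $G\ge cD_r^2$, and the logarithm is at least $c|\eta|^2-C|\eta|-C(r^2/s)(1+|\eta|)^2-C$. This gives \eqref{growth} for small $c_0$.
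\end{proof}

We introduce the measures $d\theta=\rho^{-Q-2}dz$ and $d\mm=p\,\rho^{-2}dz$. For $\Lambda\ge1$ let
$$\Nb_\Lambda(w)=\big\{z:\ \Lambda\rho(z)\le\tfrac12\sqrt{s(z)},\ \ w\in\Cyl_{\Lambda\rho(z)}(z)\big\}.$$
In particular $\Nb_1(w)=\{z:w\in\Cyl(z)\}$.

\begin{lemma}\label{whitney}
If $z\in\Nb_\Lambda(w)$, then $c\Lambda^{-2n}\rho(z)\le\rho(w)\le C\Lambda\rho(z)$. If $z\in\Nb_1(w)$, then $p(w)\asymp p(z)$. Moreover $\theta(\Nb_\Lambda(w))\le C\Lambda^C$ and $\theta(\Nb_1(w))\ge c$.
\end{lemma}

\begin{proof}
Let $r=\Lambda\rho(z)$. By \eqref{dil} and \eqref{upper}, $|D_r\xi(w)|\le C\Lambda^{2n+1}$. Since $s(w)\ge\frac34s(z)$, \eqref{dil} gives $\rho(w)\ge cr\Lambda^{-2n-1}$, which is the lower bound. For the upper bound, either $\rho(w)\le\kappa r$, or $z\in\Cyl(w)$ by \eqref{engulf}. In the second case the lower bound, with the points exchanged and $\Lambda=1$, gives $\rho(z)\ge c\rho(w)$. The claim on $p$ follows from \eqref{upper}.

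By \eqref{engulf}, $\Nb_\Lambda(w)$ lies in the cylinder with center $w$ and radius $C\Lambda^{2n+1}\rho(w)$. On $\Nb_\Lambda(w)$ we have $\rho\ge c\rho(w)/\Lambda$. This bounds $\theta(\Nb_\Lambda(w))$ from above. Finally, let $\delta$ be small and $z\in\Cyl_{\delta\rho(w)}(w)$. Then $\rho(z)\asymp\rho(w)$ and $w\in\Cyl_{\kappa\delta\rho(w)}(z)\subset\Cyl(z)$. So $\theta(\Nb_1(w))\ge c$.
\end{proof}

For a relatively closed set $F\subset\{t<0\}$ we define
$$\W(F)=\int V_{F\cap\Cyl(z)}(0)\,d\theta(z)\asymp\int p(z)\capp(F\cap\Cyl(z))\,d\theta(z).$$
The comparison follows from \eqref{Vcap} and Lemma \ref{whitney}. The functional $\W$ is monotone and countably subadditive, and
\begin{equation}\label{easy}
V_F(0)\le C\W(F),\qquad\mm(F)\le C\W(F),\qquad V_{\Cyl(z)}(0)\le Cp(z)\rho(z)^Q.
\end{equation}
For the first inequality, a path which meets $F$ at $w$ meets $F\cap\Cyl(z)$ for all $z\in\Nb_1(w)$. For the second, \eqref{capcyl} gives $\mm(F\cap\Cyl(z))\le CV_{F\cap\Cyl(z)}(0)$, and we integrate with respect to $\theta$. The third follows from \eqref{Vcap} and \eqref{capcyl}.

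Since $|D_{\sqrt s}\,\xi(z)|\asymp|y(z)|$, \eqref{dil} gives
\begin{equation}\label{rhoy}
c\,(1+|y(z)|)^{-1}\le\rho(z)/\sqrt{s(z)}\le C(1+|y(z)|)^{-1/(2n+1)}.
\end{equation}
If $\Cyl(z)$ meets $\Sigma_j$, then $z$ belongs to $\Sigma_j^*:=\Sigma_{j-1}\cup\Sigma_j\cup\Sigma_{j+1}$. Hence $\W(\Sigma_j)\le C\mm(\Sigma_j^*)\le C$.

The next statement is the heart of the paper.

\begin{proposition}\label{quasi}
For every $j\ge0$ and every closed set $F\subset\Sigma_j$, we have $\W(F)\le CV_F(0)$.
\end{proposition}

\begin{proof}
The function $U_F$ is upper semicontinuous, by left invariance and Fatou's lemma. So $F'=\Sigma_j\cap\{U_F\ge\frac14\}$ is closed. The strong Markov property at the first visit to $F'$ gives $V_{F'}(0)\le4V_F(0)$. We claim that
\begin{equation}\label{absorb}
\W(F)\le CV_F(0)+\tfrac18\W(F').
\end{equation}
Iterating $k$ times yields $\W(F)\le C\sum_{i<k}2^{-i}V_F(0)+8^{-k}\W(\Sigma_j)$. Since $\W(\Sigma_j)$ is finite, the proposition follows.

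To prove \eqref{absorb} we use constants $2\le\Lambda_1<\Lambda_2<\Lambda_3$, each large with respect to the preceding one. Only the points $z=(x,t)$ such that $\Cyl(z)$ meets $F$ contribute to $\W(F)$. We write $\rho=\rho(z)$ and divide them into three classes.

\emph{Class 1: $\Lambda_3\rho>c_0\sqrt{s(z)}$.} These points lie in $\Sigma_j^*$, and by \eqref{rhoy} $|y(z)|$ is bounded in terms of $\Lambda_3$. So they form a set of $\theta$-measure at most $C(\Lambda_3)$. Their contribution is at most $C(\Lambda_3)V_F(0)$.

For the other points, let $u_z(w)$ be the $\PP_w$-probability of meeting $F$ at or below the time level $t-\Lambda_2^2\rho^2$. Then $u_z\le U_F$. By \eqref{H}, if $\Lambda_2/\Lambda_1$ is large,
\begin{equation}\label{osc}
|u_z(w)-u_z(z)|\le\tfrac18\qquad\text{for }w\in\Cyl_{\Lambda_1\rho}(z).
\end{equation}

\emph{Class 2: $u_z(z)\le\frac38$.} Start the path at a point $w\in F\cap\Cyl(z)$. By \eqref{osc}, with probability at least $\frac12$ its last visit to $F$ takes place within time $(\Lambda_2^2+1)\rho^2$. By Lemma \ref{tails}$(a)$, if $\Lambda_3$ is large, with probability at least $\frac34$ it stays during that time in $\Cyl_{\Lambda_3\rho/\kappa}(w)\subset\Cyl_{\Lambda_3\rho}(z)$. Let $\zeta_F$ be the last point of $F$ on the path, defined when the path meets $F$. The strong Markov property gives
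$$V_{F\cap\Cyl(z)}(0)\le4\,\PP_0\big(Z\text{ meets }F,\ z\in\Nb_{\Lambda_3}(\zeta_F)\big).$$
By Fubini's theorem and Lemma \ref{whitney}, this class contributes at most $C\Lambda_3^CV_F(0)$.

\emph{Class 3: $u_z(z)>\frac38$.} Let $r=\Lambda_1\rho$. By \eqref{osc}, $U_F\ge\frac14$ on $\Cyl_r^-(z)$. This set lies below $\Cyl(z)$, hence below a point of $\Sigma_j$. It has no point below the slab $\Sigma_j$, because $U_F$ vanishes there. Therefore $\Cyl_r^-(z)\subset F'$.

Since $\rho<\frac12\sqrt{s(z)}$, we have $|D_\rho\xi(z)|=1$, and so $|D_r\xi(z)|\ge\Lambda_1$. By \eqref{growth} and Lemma \ref{whitney}, every $w\in\Cyl_r^-(z)$ satisfies $p(w)\ge ce^{c\Lambda_1^2}p(z)$ and $\rho(w)\le Cr$. Together with \eqref{easy}, this gives
$$V_{F\cap\Cyl(z)}(0)\le Cp(z)\rho^Q\le Ce^{-c\Lambda_1^2}\,\mm(\Cyl_r^-(z))\le Ce^{-c\Lambda_1^2}\,\mm\big(F'\cap\Cyl_{\Lambda_1\rho}(z)\big).$$
We integrate in $z$ and use Lemma \ref{whitney} and \eqref{easy} once more. This class contributes at most
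$$Ce^{-c\Lambda_1^2}\Lambda_1^C\,\W(F'),$$
where $c,C$ do not depend on $\Lambda_1,\Lambda_2,\Lambda_3$. We choose $\Lambda_1$ so that the coefficient is at most $\frac18$, and then $\Lambda_2$ and $\Lambda_3$ as above. This proves \eqref{absorb}.
\end{proof}

\section{Weak dependence of distant scales}\label{mixing}

Here $(\PP_z)$ is any Kolmogorov diffusion, and $\PP=\PP_0$. We use the following theorem of Bradley \cite{Br}. For every $\gamma>0$ there is $\gamma'>0$ with this property: if two $\sigma$-fields satisfy
$$|\PP(G\cap G')-\PP(G)\PP(G')|\le\gamma'\sqrt{\PP(G)\PP(G')}$$
for all events $G$ of the first and $G'$ of the second, then $|\mathrm{Cov}(f,g)|\le\gamma\sqrt{\mathrm{Var}f\,\mathrm{Var}\,g}$ for all $f,g\in L^2$ measurable with respect to the first and the second, respectively.

\begin{lemma}\label{corr}
There is a structural integer $q\ge1$ such that, for every $T\le1$,
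$$|\mathrm{Cov}(f,g)|\le\tfrac1{16}\sqrt{\mathrm{Var}f\,\mathrm{Var}\,g}$$
whenever $f\in L^2$ depends on $(Z_s)_{s\le4^{-q}T}$ and $g\in L^2$ depends on $(Z_s)_{s\ge T}$.
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be events of these two kinds, with probabilities $b$ and $b'>0$. Put $u(z)=\PP_z(G')$ for $z$ above the level $-T$, and fix $\delta\in(0,1)$. It suffices to show that $|\PP(G\cap G')-bb'|\le2\sqrt{\delta bb'}$ when $q$ is large in terms of $\delta$.

Suppose that $u(z)\ge\delta$ at a point with $s=s(z)\le T/2$. By \eqref{H}, $u\ge\delta/2$ on $\Cyl_{\delta'\sqrt s}(z)$, where $\delta'$ depends only on $\delta$. Lemma \ref{tails}$(c)$ then gives $b'=\EE u(Z_s)\ge c_\delta e^{-C_1|y(z)|^2}$. Hence, if $b'\le c_\delta^2$,
\begin{equation}\label{small}
u(z)<\delta\quad\text{whenever }s(z)\le T/2\text{ and }|y(z)|^2<\varrho:=\frac{\log(1/b')}{2C_1}.
\end{equation}

Take times $s_1<\dots<s_k$ in $[4^{-q}T,T/2]$ with a large structural ratio $s_i/s_{i-1}$. Put $Y_0=0$ and $Y_i=y(Z_{s_i})$. By \eqref{scal}, \eqref{Is} and Lemma \ref{tails}$(a)$,
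$$|Y_i|\le\tfrac12|Y_{i-1}|+\Xi_i,$$
where $e^{c\,\Xi_i^2}$ has conditional expectation at most $2$ given the path up to $s_{i-1}$ (with $s_0=0$). So $\sum|Y_i|^2\le4\sum\Xi_i^2$, and
$$\PP\big(\min_{1\le i\le k}|Y_i|^2\ge\varrho\big)\le2^ke^{-ck\varrho}\le2^kb'^{\,3}$$
for a structural choice of $k$. This choice is possible once $q$ is large.

Let $b_0=\min\{c_\delta^2,2^{-k},\delta\}$, and suppose first that $b'\le b_0$. We apply the Markov property at the first $s_i$ with $|Y_i|^2<\varrho$. By \eqref{small}, $\PP(G\cap G')\le\delta b+b'^{\,2}$. Therefore
$$\PP(G\cap G')\le\min\{b',\delta b\}+\min\{b,b'^{\,2}\}\le2\sqrt{\delta bb'}.$$
Also $bb'\le\sqrt{\delta bb'}$, so the claim holds in this case.

If $b'>b_0$, we use $|\PP(G\cap G')-bb'|\le\sqrt b\,\|u(Z_s)-u(0)\|_2$, with $s=4^{-q}T$. Apply \eqref{H} and Lemma \ref{tails}$(a)$ with $r=2^{-q/2}\sqrt T$. They show that this norm tends to $0$ as $q\to\infty$, uniformly in $T$ and $G'$. For large $q$ it is at most $\sqrt{\delta b_0}$.
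\end{proof}

Part $(a)$ of the next lemma follows the standard estimate for walks on expander graphs (see \cite{AFWZ}).

\begin{lemma}\label{product}
Let $0\le l\le m$, let $F\subset\bigcup_{j=l}^m\Sigma_j$ be closed, and let $S=\sum_{j=l}^mV_{F\cap\Sigma_j}(0)$.
\begin{itemize}
\item[$(a)$] $1-V_F(0)\le e^{-cS}$.
\item[$(b)$] If all the terms of $S$ are at most $\varepsilon_0:=2^{-16}/q$, then $1-V_F(0)\ge e^{-10S}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Keep only the indices $j$ in a residue class modulo $q+1$ whose terms add up to at least $S/(q+1)$. Number the corresponding slabs $1,\dots,k$ in the order in which the path crosses them. Let $\mathcal F_i$ be generated by the path in the $i$-th slab. Let $G_i\in\mathcal F_i$ be the event of meeting $F$ there, and $b_i=\PP(G_i)$. We may assume $k\ge2$.

The maps $\Pi_if=1_{G_i^c}\EE[f|\mathcal F_i]$ are orthogonal projections of $L^2(\PP)$. By the Markov property,
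$$1-V_F(0)\le\PP\Big(\bigcap_iG_i^c\Big)=\EE[\Pi_1\cdots\Pi_k1]\le\prod_{i<k}\|\Pi_i\Pi_{i+1}\|.$$
Let $f,g$ be unit vectors in the ranges of $\Pi_i,\Pi_{i+1}$. Then $|\EE f|\le\sqrt{1-b_i}$ and $|\EE g|\le\sqrt{1-b_{i+1}}$. Also $|\EE f\,\EE g|+\sqrt{\mathrm{Var}f\,\mathrm{Var}\,g}\le1$. So Lemma \ref{corr} gives
$$|\EE fg|\le\tfrac1{16}+\tfrac{15}{16}|\EE f\,\EE g|\le1-\tfrac{15}{32}(b_i+b_{i+1}).$$
This bounds $\|\Pi_i\Pi_{i+1}\|$, and $(a)$ follows.

$(b)$ Take times $s_0<\dots<s_k=4^{-l}$ with ratio $4^q$ and $s_0\le4^{-m-1}$. Let $G_i$ be the event of meeting $F\cap\Sigma_j$ for one of the $j\in[l,m]$ such that $\Sigma_j$ is crossed during $[s_{i-1},s_i]$. Then $b_i=\PP(G_i)\le2^{-16}$ and $\sum b_i\le S$. Put $g_0=1$ and
$$g_i=\PP(G_1^c\cap\dots\cap G_i^c\,|\,Z_{s_i}),\qquad\bar g_i=\EE g_i,\qquad e_i=\|g_i/\bar g_i-1\|_2 .$$
By the Markov property, $g_i=\EE[g_{i-1}1_{G_i^c}|Z_{s_i}]$. We show by induction that $\bar g_i>0$ and $e_i\le1$.

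Write $g_{i-1}=\bar g_{i-1}(1+f)$, $e=e_{i-1}=\|f\|_2$ and $b=b_i$. First,
\begin{equation}\label{hazard}
\bar g_i/\bar g_{i-1}=1-\EE[(1+f)1_{G_i}]\ge1-b-e\sqrt b\ge\tfrac12.
\end{equation}
Next, let $h$ be a function of $Z_{s_i}$ with $\EE h=0$ and $\|h\|_2=1$. We split $|f|$ at the height $eb^{-1/4}$. The upper part has mean at most $eb^{1/4}$, and we apply Lemma \ref{corr} to it and to $|h|$. This gives
$$\EE[|fh|1_{G_i}]\le eb^{-1/4}\sqrt b+eb^{1/4}+\tfrac1{16}e\le\tfrac3{16}e.$$
Using Lemma \ref{corr} again for $\EE[fh]$, we obtain
$$\EE[g_ih]/\bar g_{i-1}=\EE[fh]-\EE[h1_{G_i}]-\EE[fh1_{G_i}]\le\tfrac14e+\sqrt b.$$
With \eqref{hazard}, this yields $e_i\le\frac12e_{i-1}+2\sqrt{b_i}\le1$.

Since $e_0=0$, this recursion implies $\sum e_i^2\le16\sum b_i$. By \eqref{hazard} and the Cauchy--Schwarz inequality,
$$\log(1-V_F(0))=\log\bar g_k\ge-2\sum_i\big(b_i+e_{i-1}\sqrt{b_i}\big)\ge-10S.\qedhere$$
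\end{proof}

\section{Necessary and sufficient conditions for regularity}\label{proofmain}

We write $v_j=V_{\Omega^c\cap\Sigma_j}(0)$.

\begin{proposition}\label{slabs}
For every Kolmogorov diffusion, the three statements of Theorem \ref{main} hold with $v_j$ in place of $W_j$.
\end{proposition}

\begin{proof}
We begin with $(ii)$. We may assume that $S=\sum_{j=l}^mv_j$ is large. Let $k$ be the integer part of $S/4$, and let
$$F=\Omega^c\cap\bigcup_{j=l+k}^{m-k}\Sigma_j.$$
Since $v_j\le1$, these slabs carry at least half of $S$. Let $z\in\Omega\cap\Cyl_{2^{-m}}$. By Lemma \ref{product}$(a)$ and \eqref{H}, the path from $z$ avoids $F$ with probability at most $e^{-cS}+C2^{-\alpha k}$. It reaches the level $-4^{-l-k}$ within time $2\cdot4^{-l-k}$. By Lemma \ref{tails}$(a)$ and \eqref{engulf}, it leaves $\Cyl_{2^{-l}}$ during this time with probability at most $2e^{-c4^k}$. Outside these two events it exits $\Omega$ at a point of $\Cyl_{2^{-l}}$. This proves $(ii)$.

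For $(iii)$, suppose that $v_j\le\varepsilon_0/2$ for $j\ge l$. By Lemma \ref{tails}$(a)$ there is a structural $k\ge1$ such that, for $\sigma=4^{-m-k}$, we have $\PP_0(Z_\sigma\notin\mathrm{int}\,\Cyl_{2^{-m}})\le\varepsilon_0/2$. We apply Lemma \ref{product}$(b)$ to
$$F=\Big(\Omega^c\cap\bigcup_{j=l}^{m+k-1}\Sigma_j\Big)\cup\big(\{t=-\sigma\}\setminus\mathrm{int}\,\Cyl_{2^{-m}}\big).$$
It gives $1-V_F(0)\ge ce^{-10S}$. If the path avoids $F$, then $Z_\sigma\in\Omega\cap\Cyl_{2^{-m}}$, and its first exit from $\Omega$ after time $\sigma$ lies strictly below the level $-4^{-l}$. By the Markov property, $\omega(l,m)\ge1-V_F(0)$.

Finally, $0$ is regular if and only if $\lim_m\omega(l,m)=0$ for every $l$. One implication is \eqref{modulus}. For the other, take a datum $f\ge0$ which vanishes at $0$ and equals $1$ outside $\Cyl_{2^{-l}}$. If $\sum v_j=\infty$, the limit is zero by $(ii)$. If $\sum v_j<\infty$, then $(iii)$ applies for large $l$ and shows that $\inf_m\omega(l,m)>0$.
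\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of \eqref{twosided}]
If $z\in\Sigma_j$, then $\Cyl(z)\subset\Sigma_j^*$. Thus Proposition \ref{quasi} and \eqref{easy} give, for $j\ge1$,
$$W_j\le C\W(\Omega^c\cap\Sigma_j^*)\le C(v_{j-1}+v_j+v_{j+1}),$$
$$v_j\le C\W(\Omega^c\cap\Sigma_j)\le C(W_{j-1}+W_j+W_{j+1}).$$
Moreover $W_j\le C\mm(\Sigma_j)\le C$ and $v_j\le1$ for all $j\ge0$. So Theorem \ref{main} follows from Proposition \ref{slabs}.

The upper bound in \eqref{twosided} is contained in \eqref{easy}. By Proposition \ref{quasi} and Lemma \ref{product}$(a)$, we have $V_F(0)\ge1-e^{-c\W(F)}$, which gives the lower bound.
\end{proof}

The following sufficient condition for irregularity will be used several times.

\begin{lemma}\label{irreg}
Consider any Kolmogorov diffusion. If, $\PP_0$-almost surely, $Z_s\in\Omega$ for all small $s>0$, then $0$ is irregular. In particular, for any sequence of levels, $0$ is irregular if $\sum_kV_{\Omega_k^c(0)}(0)<\infty$.
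\end{lemma}

\begin{proof}
For some $l$, the path avoids $\Omega^c\cap\bigcup_{j\ge l}\Sigma_j$ with positive probability. Lemma \ref{product}$(a)$ then gives $\sum v_j<\infty$, and Proposition \ref{slabs} applies. If the series over the levels converges, the path almost surely meets only finitely many $\Omega^c_k(0)$ at positive times. By \eqref{pinfty} it then avoids $\Omega^c$ for small $s>0$.
\end{proof}

In the examples below, $\Omega^-$ denotes $\{t<0\}\cap\mathrm{int}\,\Cyl_1$.

\begin{remark}\label{sharp}
Suppose that $\rho(z)$ is replaced by $\epsilon(s(z))\rho(z)$ in the definitions of $\Cyl(z)$ and $W_j$, where $0<\epsilon\le1$ and $\epsilon(0^+)=0$. Let $\Omega$ be $\Omega^-$ minus the cylinders $\Cyl_{r_i}((0,-s_i))$, $i\ge2$, where $r_i=2^{-i}\sqrt{s_i}$ and $s_i\to0$ very fast. By \eqref{Vcap} and \eqref{capcyl}, the $i$-th cylinder has potential at most $C2^{-iQ}$ at the origin. So $0$ is irregular, by the Borel--Cantelli lemma and Lemma \ref{irreg}. On the other hand, by \eqref{capcyl}, the points of $\Cyl_{r_i/\kappa}((0,-s_i))$ contribute to the modified series at least
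$$c\,2^{-i(Q+2)}\Big(\sup_{s\le2s_i}\epsilon(s)\Big)^{-2}.$$
This exceeds $1$ if $s_i$ is small enough. Hence the modified series diverges.

As for Theorem \ref{main}$(iii)$, removing from $\Omega$ a single hyperplane $\{t=-4^{-j}\}$ with $l<j<m$ makes $\omega(l,m)=0$. This changes $\sum W_j$ by a bounded amount only.
\end{remark}

\section{The Landis-type tests, and the volume condition}\label{corollaries}

\begin{proof}[Proof of Corollary \ref{levels}]
Assume \eqref{sparse}. By Lemma \ref{irreg}, we only have to show that the series converges when $0$ is irregular. By Lemma \ref{whitney}, each $\Cyl(z)$ meets at most $k_0$ of the sets $\Omega_k^c(0)$, with $k_0$ independent of $z$. From \eqref{easy} and Propositions \ref{quasi} and \ref{slabs} we get
$$\sum_kV_{\Omega_k^c(0)}(0)\le C\sum_k\W(\Omega_k^c(0)\setminus\{0\})\le Ck_0\sum_{j\ge0}\W(\Omega^c\cap\Sigma_j)\le Ck_0\sum_{j\ge0}v_j<\infty.$$

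Suppose now that \eqref{sparse} fails. For $\gamma\ge1$ and large $L$, define $\sigma\le1$ by $p(0,-\sigma)=e^\gamma L$, and put
$$F(L,\gamma)=\{z:\ L\le p(z)\le2L,\ s(z)\le\sigma\}.$$
At the points of this set with $4^{-i-1}\sigma\le s(z)\le4^{-i}\sigma$, we have $|y(z)|^2\ge c(\gamma+i)-C$. By \eqref{ytail}, the path meets $F(L,\gamma)$ with probability at most $Ce^{-c\gamma}$.

The event $\{p(Z_\sigma)<L\}$ has probability $\pi(\gamma)=\PP(\chi_N^2>2\gamma)>0$, which does not depend on $L$. On this event, by \eqref{pinfty} and continuity, $p(Z_s)$ takes every value of $[L,2L]$ at points of $F(L,\gamma)$.

Choose numbers $L^{(i)}$ with $L^{(i+1)}>2L^{(i)}$ such that $[L^{(i)},2L^{(i)}]$ contains at least $1/\pi(i)$ levels. The set $\Omega=\Omega^-\setminus\bigcup_iF(L^{(i)},i)$ is open and $0\in\partial\Omega$. The levels in $[L^{(i)},2L^{(i)}]$ contribute at least $1$ to the series in \eqref{landis}, which therefore diverges. However, the path almost surely meets only finitely many $F(L^{(i)},i)$. By \eqref{pinfty} and Lemma \ref{irreg}, $0$ is irregular.
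\end{proof}

\begin{proof}[Proof of Corollary \ref{volume}]
By \eqref{easy} and Proposition \ref{quasi}, $\mm(\Omega^c\cap\Sigma_j)\le Cv_j$. So \eqref{vol} implies regularity.

Conversely, suppose that the integral is finite and that the density condition holds on $F=\Omega^c\cap\Cyl_r\cap\{t<0\}$, with $r$ small. If $\Cyl(z)$ meets $F$ at $w$, then
$$V_{\Cyl(z)}(0)\le Cp(z)\rho(z)^Q\le C\delta^{-1}\mm(\Omega^c\cap\Cyl(w)).$$
Every $w'\in\Cyl(w)$ satisfies $\rho(w')\asymp\rho(z)$ and $z\in\Cyl_{C\rho(w')}(w')$. For fixed $w'$, the points $z$ with these two properties form a set of bounded $\theta$-measure. By Fubini's theorem $\W(F)<\infty$, and so $\sum_jV_{F\cap\Sigma_j}(0)<\infty$ by \eqref{easy}. By Lemma \ref{tails}$(a)$, $\sum_jV_{\Sigma_j\setminus\mathrm{int}\,\Cyl_r}(0)$ is finite as well. Thus $\sum v_j<\infty$, and $0$ is irregular.
\end{proof}

\section{Operators in non-divergence form}\label{nondiv}

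Let $a_\epsilon(z)=\int a(\zeta\circ z)\varphi_\epsilon(\zeta)\,d\zeta$, where $\varphi_\epsilon$ is a mollifier. These smooth matrices satisfy the same ellipticity bounds as $a$, and the same bounds on the oscillation in the cylinders $\Cyl_r(z)$. The diffusion of $\elle_{a_\epsilon}$ has $d\la M\ra=2a_\epsilon(Z_s)ds$. By \emph{a diffusion of $\elle_a$} we mean a strong Markov limit in law of these diffusions, along a sequence $\epsilon\to0$. For smooth $a$ it is the usual one.

Suppose that \eqref{H} holds uniformly in $\epsilon$. The laws are tight, and the functions $z\mapsto\EE_zf(Z_s)$ are locally equicontinuous for $f\in C_c(\R^{N+1})$. A subsequence therefore converges to a Feller, hence strong Markov, family of continuous paths. The martingale property, the bounds on $\la M\ra$ and \eqref{H} pass to the limit. So every diffusion of $\elle_a$ is a Kolmogorov diffusion.

Under the first hypothesis of Theorem \ref{rough}, Abedin and Tralli \cite[Section 5]{AT} proved that bounded classical solutions satisfy a scale invariant interior H\"older estimate on small cylinders. Its constants depend only on $B$, the ellipticity and the modulus of continuity. Applied to the solutions $w\mapsto\PP_w(G)$ of $\elle_{a_\epsilon}u=0$, it gives \eqref{H} uniformly in $\epsilon$. For merely measurable $a$, Theorem \ref{rough} applies whenever such an estimate is available. We refer to \cite{AT} for the Cordes--Landis condition, and to \cite{HZ,LMM} for recent results on kinetic equations.

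\begin{proof}[Proof of Theorem \ref{rough}]
Part $(i)$ is Proposition \ref{slabs}. For $(ii)$, by Lemma \ref{irreg} it is enough to show that $\sum v_j<\infty$ implies the convergence of the series in \eqref{landis}. Fix a large constant $\Lambda$. On $\Sigma_j\cap\{|y|^2\le\Lambda\log(j+2)\}$ we have
$$\log p=Qj\log2+O(\Lambda\log(j+2)).$$
Consecutive numbers $\log L_k$ of size comparable to $j$ differ by at least a constant times $\log j$. So this set meets at most $k_0=k_0(\Lambda,\lambda)$ of the sets $\Omega_k^c(0)$. The whole slab $\Sigma_j$ meets $O(j+1)$ of them. By \eqref{ytail},
$$\sum_kV_{\Omega_k^c(0)}(0)\le\sum_{j\ge0}\big(k_0v_j+C_\lambda(j+1)(j+2)^{-c\Lambda}\big)<\infty.$$

It remains to construct the counterexample.

\emph{The operator.} Choose $n\ge1$ and $\delta>0$ with $\frac{2n}{2n+1}\ge\beta+3\delta$. Let $N=n+1$ and
$$\elle_a=a(t)\partial_{x_1}^2+x_1\partial_{x_2}+\dots+x_n\partial_{x_N}-\partial_t,\qquad a(-s)=1+\sum_{j\ge3}\epsilon_j\psi(s/s_j).$$
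Here $s_j=4^{-j}$, $\epsilon_j=(\log j)^{-\delta}$, and $0\le\psi\in C_c^\infty((\frac14,1))$. The function $a$ is uniformly continuous, and $\elle$ is the operator with $a\equiv1=a(0)$.

Let $\mathbf e_1,\dots,\mathbf e_N$ be the standard basis and $b(u)=e^{(1-u)B}\mathbf e_1$. The vector $Y=y(Z_{s_j})$ is centered Gaussian with covariance $2S_j$, where
$$S_j=\int_0^1a(-s_ju)\,b(u)b(u)^Tdu.$$
For $a\equiv1$ this matrix is $K(1)$. Hence, by dominated convergence,
\begin{equation}\label{limit}
\lim_{j\to\infty}\epsilon_j^{-1}\la K(1)^{-1}S_j\mathbf e_N,\mathbf e_1\ra=\int_{1/4}^1\psi(u)\sum_{i\ge0}4^{-i}P(4^{-i}u)\,du,
\end{equation}
where $P(u)=\la K(1)^{-1}b(u),\mathbf e_1\ra\la b(u),\mathbf e_N\ra$. The components of $b$ are linearly independent polynomials, so $P\not\equiv0$. The sum in \eqref{limit} is then a nonzero polynomial too. We fix $\psi$ so that the limit is not zero.

\emph{The domain.} For large $j$ let $\sigma_j^2=\mathrm{Var}\,Y_N\asymp1$. Define $R_j$ and $r_j$ by
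$$R_j^{-1}e^{-R_j^2/2}=\pi_j:=\frac1{j(\log j)^{1+\delta}},\qquad r_j=\sqrt{s_j}\,R_j^{-1/(2n+1)}.$$
Then $R_j^2\asymp\log j$. Let $G_j$ be the set of points $z=(x,-s_j)$ such that $y=y(z)$ satisfies
$$R_j\le\frac{y_N}{\sigma_j}\le R_j+1,\qquad\Big|y-y_N\frac{S_j\mathbf e_N}{\la S_j\mathbf e_N,\mathbf e_N\ra}\Big|\le1.$$
For the Gaussian vector $Y$ these two conditions are independent. Hence $\PP_0(Z_{s_j}\in G_j)\ge c\pi_j$. For a large $j_0$ we put
$$F_j=\{t\le-s_j\}\cap\bigcup_{z\in G_j}\Cyl_{r_j}(z),\qquad\Omega=\Omega^-\setminus\bigcup_{j\ge j_0}F_j.$$

\emph{The origin is irregular.} The process $s\mapsto s_j^{-n-1/2}\la e^{(s_j-s)B}X_s,\mathbf e_N\ra$ is a Gaussian martingale which equals $Y_N$ at time $s_j$. Its variance at time $s_j+r_j^2$ is $\sigma_j^2+O(R_j^{-2})$. It is at least $\sigma_jR_j-C/R_j$ whenever $Z_s\in F_j$. By the reflection principle, $V_{F_j}(0)\le C\pi_j$. Since $\sum\pi_j<\infty$, the Borel--Cantelli lemma and Lemma \ref{irreg} show that $0$ is irregular.

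\emph{The series diverges.} Let $z\in G_j$. By \eqref{limit}, the first component of $D_{\sqrt{s_j}}\,\xi(z)=\frac12K(1)^{-1}y(z)$ has modulus at least $c\epsilon_jR_j-C$. Thus, for large $j$,
$$|D_{r_j}\xi(z)|^2\ge c\,\epsilon_j^2R_j^{4n/(2n+1)}\ge c(\log j)^{\beta+\delta}.$$
By Lemma \ref{tails}$(b)$ and \eqref{Is}, with probability at least $c$ the path from $z$ stays in $\Cyl_{r_j}(z)$, and hence in $F_j$, for the time $r_j^2$. In that case $\log p$ increases along it by at least $c(\log j)^{\beta+\delta}$, by \eqref{growth}.

On $F_j$ we have $\log p\asymp j$. In this range, consecutive numbers $\log L_k$ differ by at most $C(\log j)^\beta$. So the path crosses at least $c(\log j)^\delta$ levels inside $F_j\subset\Sigma_{j-1}$. It follows that
$$\sum_j\sum_kV_{\Omega_k^c(0)\cap\Sigma_{j-1}}(0)\ge c\sum_{j\ge j_0}\frac1{j\log j}=\infty.$$
For each fixed $k$ the sum over $j$ is finite, by \eqref{ytail}. By Lemma \ref{product}$(a)$,
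$$V_{\Omega_k^c(0)}(0)\ge c\min\Big\{1,\sum_jV_{\Omega_k^c(0)\cap\Sigma_j}(0)\Big\}.$$
Therefore $\sum_kV_{\Omega_k^c(0)}(0)=\infty$, and the proof is complete.
\end{proof}

\end{document}
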